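\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\av}[1]{\langle #1\rangle_\theta}

\title{Separation of time-scales for arbitrary radial flows on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
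We study a passive scalar in the plane, stirred by a radial flow whose angular velocity is only assumed to be locally integrable. We determine, up to absolute constants, the time at which the scalar becomes uniform along each streamline, and with it the enhanced dissipation time-scale in every $L^p$. For the angular velocity $r^q$ with $q\geq1$ we compute the exact decay exponent, including its constant, and we show that there is no uniform decay for $q<1$. The proofs rest on the Ray--Knight description of Brownian local times and on complex dilation.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a passive scalar on $\R^2$ with diffusivity $\nu>0$, transported by the velocity field $\boldsymbol u=r\Omega(r)\boldsymbol e_\theta$. In polar coordinates $(r,\theta)\in(0,\infty)\times\T$, it solves
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tf+\Omega(r)\partial_\theta f=\nu\Delta f,\\
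f|_{t=0}=f^{in}.
\end{cases}
\end{equation}
We assume only that the real function $\Omega$ belongs to $L^1_{loc}(0,\infty)$, and we write $f(t)=S(t)f^{in}$; see Section \ref{sec:rep} for the definition of $S(t)$. The average $\av f$ over circles solves the heat equation and does not feel the flow. The question is how fast $f-\av f$ decays.

For $\Omega=r^q$, $q\geq1$ and $\nu\leq1$, Coti Zelati and Dolce \cite{CZD} proved that $f-\av f$ decays exponentially in the norm
\begin{equation*}
\|g\|_X^2=\|g\|_{L^2}^2+\|r^{q-1}g\|_{L^2}^2,
\end{equation*}
at a rate $\eps_0\nu^{\frac q{q+2}}/\big(1+\frac{2(q-1)}{q+2}|\ln\nu|\big)$, with $\eps_0$ small. In this paper we find the time-scale for every $\Omega$, and the exact rate for the power laws.

Let $\psi$ be a primitive of $\Omega$. The distance of the flow from a rigid rotation on an annulus is measured by
\begin{equation}\label{eq:omega}
\omega(r,\ell)=\min_{c_0,c\in\R}\left(\ell\int_{r-\ell}^{r+\ell}|\psi(\rho)-c_0-c\rho|^2\dd\rho\right)^{1/2}.
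\end{equation}
This quantity is continuous and nondecreasing in $\ell$, and vanishes as $\ell\to0$. Fix an integer $k\geq1$ and set
\begin{equation}\label{eq:ell}
\ell(r)=\max\Big\{\ell\leq\frac r{2k}:\ k\,\omega(r,\ell)\leq\nu\Big\},\qquad T(r)=\frac{\ell(r)^2}{\nu},\qquad T_*=\sup_{r>0}T(r)\in(0,\infty].
\end{equation}
Let $L^p_k$ be the space of $g\in L^p(\R^2)$ that are $2\pi/k$-periodic in $\theta$ and satisfy $\av g=0$. The case $k=1$ covers the nonradial part of an arbitrary datum. What is left of the scalar on the circle of radius $r$ at time $t$ is measured by
\begin{equation*}
N(t,r)=\sup\big\{|f(t,r,\theta)|:\ \theta\in\T,\ f^{in}\in L^\infty_k,\ \|f^{in}\|_{L^\infty}\leq1\big\}.
\end{equation*}
Our main result is the following.

\begin{theorem}\label{th:main}
There is an absolute constant $C\geq1$ such that, for every real $\Omega\in L^1_{loc}(0,\infty)$ and all $\nu>0$, $k\geq1$ and $t>0$,
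\begin{equation}\label{eq:local}
1-C\sqrt{\frac t{T(r)}}\leq N(t,r)\leq C\sqrt{\frac{T(r)}t},\qquad\forall r>0,
\end{equation}
and
\begin{equation}\label{eq:global}
1-C\sqrt{\frac t{T_*}}\leq\|S(t)\|_{L^p_k\to L^p_k}\leq C\e^{-t/(CT_*)},\qquad\forall p\in[1,\infty].
\end{equation}
\end{theorem}

Thus mixing along the streamline of radius $r$ takes place at time $T(r)$, and the dissipation time in every $L^p$ is comparable to $T_*$. For $k=1$, dissipation is enhanced, in the sense that $\nu T_*\to0$ as $\nu\to0$, if and only if $\inf_{r\geq2\ell}\omega(r,\ell)>0$ for every $\ell>0$. The square root in the upper bound of \eqref{eq:local} is attained for $\Omega=0$, $k=1$ and $f^{in}=\operatorname{sign}(\cos\theta)$. The lower bound in \eqref{eq:global} cannot be replaced by $\e^{-Ct/T_*}$, as shown in Remark \ref{rem:k}.

For power laws we can also identify the constant in the exponent. Define
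\begin{equation}\label{eq:Lambda}
\Lambda_q=E_q\cos\Big(\frac\pi{q+2}\Big),\qquad
E_q=\inf_{\phi\neq0}\frac{\int_0^\infty\big(|\phi'|^2+(r^{-2}+r^q)|\phi|^2\big)r\dd r}{\int_0^\infty|\phi|^2r\dd r}.
\end{equation}
For example, $E_2=4$ and $\Lambda_2=2\sqrt2$.

\begin{theorem}\label{th:power}
Let $\Omega=r^q$ with $q\geq1$, let $p\in[1,\infty]$ and $\alpha\in\R$, and set $w=(1+\nu^{-\frac1{q+2}}r)^\alpha$. There is $C=C(q,p,\alpha)$ such that, for all $\nu>0$ and $t\geq0$,
\begin{equation}\label{eq:exact}
\big\|w\big(f(t)-\av{f(t)}\big)\big\|_{L^p}\leq C\exp\big(-\Lambda_q\nu^{\frac q{q+2}}t\big)\big\|w\big(f^{in}-\av{f^{in}}\big)\big\|_{L^p}.
\end{equation}
For $\nu\leq1$, the same estimate holds in the $X$-norm. In each of these norms, some nonradial datum gives equality with $C=1$ for all $t$. If instead $q<1$, then $\|S(t)\|_{L^p_k\to L^p_k}=1$ for all $t$, $p$ and $k$.
\end{theorem}

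The same constant governs every flow that is flattest at the origin.

\begin{theorem}\label{th:origin}
Let $q>1$ and $\kappa\neq0$. Assume that $\Omega(r)=\Omega_0+\kappa r^q+o(r^q)$ as $r\to0$, and that
\begin{equation}\label{eq:flat}
\omega(r,\ell)/\ell^{q+2}\to\infty\qquad\text{as }\max\{\ell,\ell/r\}\to0.
\end{equation}
Then, for every $p\in[1,\infty]$,
\begin{equation*}
\lim_{\nu\to0}\ \nu^{-\frac q{q+2}}\lim_{t\to\infty}\frac{-\ln\|S(t)\|_{L^p_1\to L^p_1}}t=|\kappa|^{\frac2{q+2}}\Lambda_q.
\end{equation*}
Condition \eqref{eq:flat} holds, for instance, if $\Omega\in C^1(0,\infty)$ and $|\Omega'(r)|\gtrsim\min\{r,1\}^{q-1}$.
\end{theorem}

Accelerated diffusion along closed streamlines was described in the physics literature in \cite{RY,BBG}, the latter work dealing with the centre of a smooth vortex, where $q=2$. The authors of \cite{CZD} suggested that their logarithm is not intrinsic, and that general smooth profiles and the disc can be treated as well. The power of $\nu$ was shown to be optimal in \cite{CZDr}, and circular flows in a disc were handled by resolvent estimates in \cite{FMN,CZDL}. The closest work to ours is that of Gardner, Liss and Mattingly \cite{GLM}. Using Girsanov's theorem, they obtained the sharp power of $\nu$, without logarithm, for smooth radial profiles with finitely many critical points, in the plane and in the disc. We take from them the idea of comparing in total variation two particles released on the same streamline, and the passage from $L^\infty$ to $L^p$. They also proved streamline-wise upper bounds for smooth shear flows, a topic pursued in \cite{AB,He}.

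The quantity \eqref{eq:omega} is a localized form of one introduced by Wei \cite{Wei}, who used its infimum over $r$ to bound from above the $L^2$ dissipation time of continuous shear flows on $\T^2$; see \cite{CCZW,GG} for applications to rough profiles. Compared with these works, Theorem \ref{th:main} makes no structural assumption, has absolute constants, and gives matching upper and lower bounds on each streamline and in each $L^p$. To our knowledge, the exact exponents in Theorems \ref{th:power} and \ref{th:origin} have not been proved before. The complex dilation that produces $\Lambda_q$ is classical \cite{AC}.

Without regularity of $\Omega$, one cannot control how the angle of a particle responds to a shift of its radial path. We use instead that the time and the angle spent in crossing an annulus are, apart from the angular noise, two quadratic forms in one Gaussian field. Their joint characteristic function is the reciprocal of a determinant, which can be estimated in terms of $\omega$ alone. The argument also covers the disc, zonal flows on the sphere and parallel shear flows (Remark \ref{rem:geom}). It relies on the rotational symmetry, and we make no claim about general flows with closed streamlines.

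\subsection{Outline of the article}
Section \ref{sec:rep} contains the stochastic representation of the solution and the analysis of annulus crossings. Theorem \ref{th:main} is deduced in Section \ref{sec:osc} from an interior estimate for the oscillation of $f$ on circles. Theorems \ref{th:power} and \ref{th:origin} are proved in Section \ref{sec:power}. Two elementary inequalities are postponed to Appendix \ref{app}.

\subsection{Notations and conventions}
In Sections \ref{sec:rep} and \ref{sec:osc}, $C$ is an absolute constant that may change from line to line. Replacing $t$ by $\nu t$ and $\Omega$ by $\Omega/\nu$ does not change $\ell(r)$, so in those sections we take $\nu=1$. We write $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm and $a\wedge b=\min\{a,b\}$.

\subsection{Differential operators}\label{sec:geom}
We prove Theorem \ref{th:main} on any surface $J\times\T$, with area element $\varrho(r)\dd r\dd\theta$ and
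\begin{equation*}
\Delta=\frac1\varrho\partial_r(\varrho\,\partial_r)+\frac1{\varrho^2}\partial_{\theta\theta}.
\end{equation*}
Here $J$ is an open interval, and $\varrho:J\to(0,\infty)$ is $1$-Lipschitz and tends to zero at the finite endpoints of $J$. In \eqref{eq:ell}, $r/(2k)$ is replaced by $\varrho(r)/(2k)$. The plane is the case $J=(0,\infty)$, $\varrho(r)=r$. Any primitive $y(r)$ of $1/\varrho$ maps $J$ onto $\R$, and $\Delta=\varrho^{-2}(\partial_{yy}+\partial_{\theta\theta})$. Once $r$ is fixed we write $\varrho_0=\varrho(r)$, and we often use that
\begin{equation}\label{eq:compar}
\tfrac12\varrho_0\leq\varrho\leq\tfrac32\varrho_0\qquad\text{on }[r-\varrho_0/2,r+\varrho_0/2].
\end{equation}

\section{Stochastic representation}\label{sec:rep}

Let $W,W'$ be independent standard Brownian motions, with $W_0=y(r)$ and $W'_0=0$. By recurrence, the function $u\mapsto\frac12\int_0^u\varrho(y^{-1}(W_v))^2\dd v$ is unbounded. Let $U_t$ be its inverse, and set
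\begin{equation*}
R_t=y^{-1}(W_{U_t}),\qquad B_t=W'_{U_t},\qquad A_t=\int_0^t\Omega(R_s)\dd s,\qquad\Theta_t=B_t-A_t.
\end{equation*}
In the plane, $(R,\theta+B)$ are the polar coordinates of a Brownian motion with generator $\Delta$. In general,
\begin{equation}\label{eq:sde}
{\rm d}R_t=\sqrt2\dd\widetilde W_t+\frac{\varrho'}\varrho(R_t)\dd t
\end{equation}
for a standard Brownian motion $\widetilde W$. Given $R$, the variable $B_t$ is centred Gaussian with variance $U_t=2\int_0^t\varrho(R_s)^{-2}\dd s$. The integral $A_t$ is finite, because the local time of $R$ is continuous and compactly supported in $J$. We define
\begin{equation*}
f(t,r,\theta)=S(t)f^{in}(r,\theta)=\EE_r\,f^{in}(R_t,\theta+\Theta_t).
\end{equation*}
This is the usual solution of \eqref{eq:main} when $\boldsymbol u$ is locally Lipschitz. For bounded data it depends continuously on $\Omega\in L^1_{loc}$, pointwise in $(t,r,\theta)$, since $A_t$ does and $B_t$ has a conditional density. By the strong Markov property, for every stopping time $\sigma\leq t$,
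\begin{equation}\label{eq:markov}
f(t,r,\theta)=\EE_r\,f(t-\sigma,R_\sigma,\theta+\Theta_\sigma).
\end{equation}
The process $R$ is reversible with respect to $\varrho\dd r$, and $A_t,U_t$ are invariant under time reversal. Hence the adjoint of $S(t)$ is the semigroup with profile $-\Omega$, which is conjugate to $S(t)$ by $\theta\mapsto-\theta$. In particular, $S(t)$ is a contraction on every $L^p$. It commutes with rotations.

We need the following classical facts \cite{Wil}; see also \cite[Chapters VII and XI]{RevYor}. Run a standard Brownian motion from $0$ until it first hits $L>0$, and split it at its last zero. The two pieces are independent. The second is a three-dimensional Bessel process run from $0$ until it hits $L$, and its occupation density is distributed as $(|\beta_y|^2)_{0\leq y\leq L}$, where $\beta$ is a standard planar Brownian bridge of length $L$.

Fix $a<b$ in $J$ and start $R$ from $a$. Let $\tau$ be the hitting time of $b$, and let $\tau'$ be the last visit to $a$ before $\tau$. We call the path on $[\tau',\tau]$ a \emph{crossing}, and we set
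\begin{equation*}
Y=(\tau-\tau',\Theta_\tau-\Theta_{\tau'})\in\R^2.
\end{equation*}
Let $\mathcal H$ be the complex space $H^1_0(a,b)$ with $\|\phi\|_{\mathcal H}^2=\int_a^b|\phi'|^2\varrho\dd r$. For real $V\in L^1(a,b)$, define the self-adjoint operator $K_V$ on $\mathcal H$ by
\begin{equation*}
\langle K_V\phi,\chi\rangle_{\mathcal H}=\int_a^bV\phi\bar\chi\,\varrho\dd r.
\end{equation*}
It is of trace class, because the Green function of $\mathcal H$ is bounded.

\begin{proposition}\label{pr:char}
The vector $Y$ is independent of $(R_s,\Theta_s)_{s\leq\tau'}$, and
\begin{equation}\label{eq:char}
\big|\EE\,\e^{i\xi\cdot Y}\big|^2\leq\frac1{1+\|K_{\xi_1-\xi_2\Omega}\|_{\HS}^2},\qquad\forall\xi\in\R^2.
\end{equation}
Moreover, the variance of $\int_{\tau'}^\tau V(R_s)\dd s$ is $\|K_V\|^2_{\HS}$, and $\EE(B_\tau-B_{\tau'})^2=(y(b)-y(a))^2/3$.
\end{proposition}

\begin{proof}
The two pieces of $W$ are independent. Given $W$, the increments of $W'$ on the two time intervals are independent Gaussians, whose variances are the lengths of the intervals. This proves the first claim.

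Let $L=y(b)-y(a)$, regard $\beta$ as complex valued, and put $\gamma(r)=\beta_{y(r)-y(a)}/\sqrt2$. Since ${\rm d}s=\frac12\varrho^2\dd u$ and ${\rm d}y={\rm d}r/\varrho$, we have, jointly in law for all $V$,
\begin{equation*}
\int_{\tau'}^\tau V(R_s)\dd s=\int_a^bV|\gamma|^2\varrho\dd r.
\end{equation*}
The covariance of $\gamma$ is the Green function of $\mathcal H$. Thus $\gamma=\sum_jz_je_j$, where $(e_j)$ is an orthonormal basis of $\mathcal H$ and the $z_j$ are independent standard complex Gaussians. Diagonalizing $K_V$ gives the formula for the variance. The second moment of $B_\tau-B_{\tau'}$ is $\int_0^L\EE|\beta_y|^2\dd y=L^2/3$. Finally, we integrate out $B$ and then $\gamma$, by passing to the limit in the finite-dimensional Gaussian integrals:
\begin{equation*}
\EE\,\e^{i\xi\cdot Y}=\EE\exp\Big(-\int_a^b\big(\xi_2^2\varrho^{-2}-i(\xi_1-\xi_2\Omega)\big)|\gamma|^2\varrho\dd r\Big)
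=\det\big(1+\xi_2^2K_{\varrho^{-2}}-iK_{\xi_1-\xi_2\Omega}\big)^{-1}.
\end{equation*}
Now \eqref{eq:char} follows from Lemma \ref{lem:det}.
\end{proof}

The next proposition says that a bounded number of crossings is enough to forget the initial angle, even when their total duration is known.

\begin{proposition}\label{pr:shift}
Let $r\in J$ and $\ell\leq\min\{\varrho_0/4,\varrho_0/(2k)\}$ satisfy $k\,\omega(r,\ell)\geq1$. Take $a=r-2\ell$ and $b=r+2\ell$. For $n\geq3$, the sum of $n$ independent copies of $Y$ has a density $p_n$, and
\begin{equation*}
\iint_{\R^2}|p_n(s,\vartheta-h)-p_n(s,\vartheta)|\dd s\dd\vartheta\leq Cn^{-1/3},\qquad\forall\,|h|\leq\pi/k.
\end{equation*}
\end{proposition}

\begin{proof}
Choose $c\in\R$ to minimize $\|K_{\Omega-c}\|_{\HS}$, so that $K_{\Omega-c}$ and $K_1$ are orthogonal in the Hilbert--Schmidt sense. Put $s_1=\|K_1\|_{\HS}$ and $s_2=\|K_{\Omega-c}\|_{\HS}$.

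We first bound $s_2$ from below. Let $I=(r-\ell,r+\ell)$ and $\varphi\in H^1_0(I)$. Let $\chi\in\mathcal H$ be equal to $1$ on $I$ and affine on each side of $I$. By \eqref{eq:compar} and Poincar\'e's inequality,
\begin{equation*}
\|\varphi/\varrho\|_{\mathcal H}\leq C\varrho_0^{-1/2}\|\varphi'\|_{L^2(I)},\qquad\|\chi\|_{\mathcal H}\leq C(\varrho_0/\ell)^{1/2}.
\end{equation*}
Therefore
\begin{equation*}
\Big|\int_I(\psi(\rho)-c\rho)\varphi'(\rho)\dd\rho\Big|=\big|\langle K_{\Omega-c}(\varphi/\varrho),\chi\rangle_{\mathcal H}\big|\leq Cs_2\,\ell^{-1/2}\|\varphi'\|_{L^2(I)}.
\end{equation*}
As $\varphi'$ is an arbitrary mean-free element of $L^2(I)$, we get $\omega(r,\ell)\leq Cs_2$. Hence $ks_2\geq1/C$.

Write $Y=(Y^1,Y^2)$ and set $\widetilde Y=\big(Y^1/s_1,(Y^2+cY^1)/s_2\big)$. Proposition \ref{pr:char} and the orthogonality give
\begin{equation*}
\big|\EE\,\e^{i\xi\cdot\widetilde Y}\big|^2\leq\frac1{1+|\xi|^2},\qquad
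\EE|\widetilde Y-\EE\widetilde Y|^2=2+\frac{(y(b)-y(a))^2}{3s_2^2}\leq C,
\end{equation*}
where we used that $y(b)-y(a)\leq8\ell/\varrho_0\leq4/k$. The linear change of variables preserves $L^1$ distances between densities. It sends $(0,h)$ to $(0,h/s_2)$, and $|h|/s_2\leq C$. We conclude by Lemma \ref{lem:shift}.
\end{proof}

\section{Oscillation estimates}\label{sec:osc}

In this section $f^{in}$ is bounded and $2\pi/k$-periodic in $\theta$. For $0<d\leq\sqrt t$, define
\begin{align*}
m(t,r)&=\sup_{\theta,\theta'}|f(t,r,\theta)-f(t,r,\theta')|,\\
M_d(t,r)&=\sup\big\{m(s,r'):\ t-d^2\leq s\leq t,\ r'\in J,\ |r'-r|\leq d\big\}.
\end{align*}
We denote by $\zeta_d$ the first time at which $|R-r|=d$.

\subsection{The interior estimate}
The upper bounds in Theorem \ref{th:main} all come from the following result.

\begin{theorem}\label{th:interior}
There is an absolute constant $C_1$ such that, for all $r\in J$ and $0<d\leq\sqrt t$,
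\begin{equation}\label{eq:interior}
m(t,r)\leq C_1\frac{\ell(r)}d\,M_d(t,r).
\end{equation}
\end{theorem}

There are two mechanisms, corresponding to the two constraints in \eqref{eq:ell}. The first is angular diffusion, which we treat by the reflection coupling of \cite{LR}.

\begin{lemma}\label{lem:angular}
For all $r\in J$ and $0<d\leq\sqrt t$, we have $m(t,r)\leq C\dfrac{\varrho_0}{kd}M_d(t,r)$.
\end{lemma}

\begin{proof}
Modulo $2\pi/k$, any two angles can be written as $\theta\pm\vartheta$ with $0\leq\vartheta\leq\pi/(2k)$. We apply \eqref{eq:markov} to the first with the noise $B$, and to the second with $-B$. The two particles have the same radius, and their angles are $\theta-A_s\pm(\vartheta+B_s)$. These agree modulo $2\pi/k$ at the exit time $\sigma$ of $\vartheta+B$ from $(0,\pi/k)$. Stopping at $\sigma\wedge\zeta_d\wedge d^2$, we obtain
\begin{equation}\label{eq:refl}
|f(t,r,\theta+\vartheta)-f(t,r,\theta-\vartheta)|\leq\big(\PP(\zeta_d<\sigma)+d^{-2}\EE(\sigma\wedge\zeta_d)\big)M_d(t,r).
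\end{equation}
The exit time $u_*=U_\sigma$ of $\vartheta+W'$ is independent of $W$, and $\PP(u_*>u)\leq C\e^{-k^2u/2}$. Consequently, $W$ visits $y(r)+v$ before time $u_*$ with probability at most $C\e^{-k|v|}$, and its expected occupation density there is at most $Ck^{-1}\e^{-k|v|}$. Since $\varrho$ is $1$-Lipschitz,
\begin{equation*}
\varrho(r')\leq\varrho_0+|r'-r|,\qquad\e^{|y(r')-y(r)|}\geq1+|r'-r|/\varrho_0.
\end{equation*}
It follows that $\PP(\zeta_d<\sigma)\leq C(1+d/\varrho_0)^{-k}\leq C\varrho_0/(kd)$, and that
\begin{equation*}
\EE(\sigma\wedge\zeta_d)\leq\frac Ck\int_{J\cap[r-d,r+d]}\e^{-|y(r')-y(r)|}\varrho(r')\dd r'\leq\frac{C\varrho_0d}k.
\end{equation*}
Inserting these two bounds in \eqref{eq:refl} proves the lemma.
\end{proof}

The second mechanism is the shear.

\begin{lemma}\label{lem:shear}
Assume that $\ell=\ell(r)<\varrho_0/(2k)$. For $0<d\leq\min\{\sqrt t,\varrho_0/2\}$,
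\begin{equation}\label{eq:step}
m(t,r)\leq\frac14\sup_{t-d^2\leq s\leq t}m(s,r)+C\frac\ell dM_d(t,r).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $d\geq4\ell$, since otherwise \eqref{eq:step} is trivial. By continuity $k\,\omega(r,\ell)=1$, so Proposition \ref{pr:shift} applies with $a=r-2\ell$ and $b=r+2\ell$. Fix an absolute $n$ for which the bound in that proposition is at most $1/4$. Let $\sigma$ be the time that $R$ needs to complete $n$ rounds $r\to a\to b\to r$, and let $G=\{\sigma<\zeta_d\}$.

Each of the $3n$ passages goes from some $r_1\in[a,b]$ to some $r_2\in[a,b]$. By \eqref{eq:compar}, we have $|y(r_1)-y(r_2)|\leq C\ell/\varrho_0$ and $|y(r\pm d)-y(r_2)|\geq d/(C\varrho_0)$. As $y(R)$ is a local martingale, the passage reaches $r\pm d$ with probability at most $C\ell/d$. Its Green function with respect to $\varrho\dd r$ is at most $|y(r_1)-y(r_2)|$, so its expected duration, when stopped at $r\pm d$, is at most $C\ell d$. Summing over the passages,
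\begin{equation}\label{eq:fail}
\PP(\sigma>\zeta_d\wedge d^2)\leq\PP(\zeta_d<\sigma)+d^{-2}\EE(\sigma\wedge\zeta_d)\leq C\ell/d.
\end{equation}

Every passage from $a$ to $b$ ends with a crossing. Crossings stay in $[a,b]$, so the event $G$ depends only on the other pieces of the path. By the strong Markov property and Proposition \ref{pr:char},
\begin{equation}\label{eq:decomp}
(\sigma,\Theta_\sigma)=Y_1+\dots+Y_n+Y',
\end{equation}
where the $Y_j$ are independent copies of $Y$, jointly independent of $(Y',\one_G)$.

Set $F(s,\vartheta)=(f-\av f)(t-s,r,\vartheta)$ for $s\in[0,d^2]$, and $F=0$ otherwise. Then $|F|$ is bounded by the supremum in \eqref{eq:step}. For $|h|\leq\pi/k$, we apply \eqref{eq:markov} at time $\sigma\wedge\zeta_d\wedge d^2$. Since $R_\sigma=r$,
\begin{align*}
|f(t,r,\theta+h)-f(t,r,\theta)|&\leq\big|\EE\,\one_G\big(F(\sigma,\theta+h+\Theta_\sigma)-F(\sigma,\theta+\Theta_\sigma)\big)\big|\\
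&\quad+\PP(\sigma>\zeta_d\wedge d^2)\,M_d(t,r).
\end{align*}
Condition on $(Y',\one_G)$ and use \eqref{eq:decomp}. By Proposition \ref{pr:shift}, the first term is at most $\frac14\sup|F|$. The second is controlled by \eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:interior}]
If $\ell=\ell(r)=\varrho_0/(2k)$, this is Lemma \ref{lem:angular}. Assume that $\ell<\varrho_0/(2k)$, and first let $d\leq\varrho_0/2$. We iterate \eqref{eq:step}, using the radius $2^{-j}d$ at the $j$-th step. Since $\sum_{j\geq1}4^{-j}d^2<d^2$, all the boxes involved lie in the one defining $M_d(t,r)$. Hence
\begin{equation*}
m(t,r)\leq C\sum_{j\geq1}4^{1-j}\frac{2^j\ell}dM_d(t,r)\leq C\frac\ell dM_d(t,r).
\end{equation*}
If $d>\varrho_0/2$, the previous case gives $m(t,r)\leq C(\ell/\varrho_0)M_{\varrho_0/2}(t,r)$, which is enough when $d\leq\varrho_0$. When $d>\varrho_0$, we apply Lemma \ref{lem:angular} with radius $d/2$ at every point of the box defining $M_{\varrho_0/2}(t,r)$. This gives $M_{\varrho_0/2}(t,r)\leq C(\varrho_0/d)M_d(t,r)$ and completes the proof.
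\end{proof}

\subsection{From the oscillation to the $L^p$ norms}

\begin{proof}[Proof of the upper bounds in Theorem \ref{th:main}]
If $\av{f^{in}}=0$, then $|f|\leq m\leq2\|f^{in}\|_{L^\infty}$. The choice $d=\sqrt t$ in \eqref{eq:interior} gives the upper bound in \eqref{eq:local}.

Next, let $d\in(0,\infty]$ and $\bar\ell=\sup_{|r'-r|\leq d}\ell(r')$, and suppose that $\bar\ell<\infty$. Each application of \eqref{eq:interior} with radius $d_0=2C_1\bar\ell$ gains a factor $1/2$. We can apply it $j$ times as long as $jd_0^2\leq t$ and $jd_0\leq d$. Restoring $\nu$, we obtain the streamline-wise exponential bound
\begin{equation}\label{eq:localexp}
m(t,r)\leq C\exp\Big(-\frac1C\min\Big\{\frac{\nu t}{\bar\ell^2},\frac d{\bar\ell}\Big\}\Big)\|f^{in}\|_{L^\infty}.
\end{equation}
Let $\Pi$ be the average over the rotations by multiples of $2\pi/k$, minus the average over all rotations. It is a self-adjoint projection onto $L^p_k$ and commutes with $S(t)$. Taking $d=\infty$ in \eqref{eq:localexp}, we find that $S(t)\Pi$ has norm at most $C\e^{-t/(CT_*)}$ on $L^\infty$. The same holds for its adjoint, because $-\Omega$ has the same $T_*$. This gives the bound on $L^1$, and interpolation gives it on every $L^p$. If $T_*=\infty$, we just use that $S(t)$ is a contraction.
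\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem \ref{th:main}]
Fix $r$, and let $\ell=\ell(r)$ and $I=(r-\ell,r+\ell)$. We may assume that $t\leq\ell^2$. Let $\widetilde\psi(\rho)=\psi(\rho)-c_0-c\rho$ realize the minimum in \eqref{eq:omega}, so that $k^2\|\widetilde\psi\|^2_{L^2(I)}\leq1/\ell$, and let $\Psi'=\widetilde\psi$.

Start $R$ from $r'\in I$. Let $\zeta$ be its exit time from $I$, and put $\sigma=t\wedge\zeta$. On $I$ the drift in \eqref{eq:sde} is at most $1/\ell$, so
\begin{equation}\label{eq:displ}
\EE\sup_{s\leq\sigma}|R_s-r'|^2\leq Ct.
\end{equation}
By Tanaka's formula, the expected local time of $R$ at any level, up to time $\sigma$, is then at most $C\sqrt t$. Hence $\EE\int_0^\sigma\widetilde\psi(R_s)^2\dd s\leq C\sqrt t\,\|\widetilde\psi\|^2_{L^2(I)}$. Since $\Psi''=\Omega-c$, the It\^o--Tanaka formula gives
\begin{equation*}
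A_\sigma-c\sigma=\Psi(R_\sigma)-\Psi(r')-\sqrt2\int_0^\sigma\widetilde\psi(R_s)\dd\widetilde W_s-\int_0^\sigma\frac{\widetilde\psi\varrho'}\varrho(R_s)\dd s.
\end{equation*}
We have $|\Psi(R_\sigma)-\Psi(r')|^2\leq|R_\sigma-r'|\,\|\widetilde\psi\|^2_{L^2(I)}$. By It\^o's isometry and the Cauchy--Schwarz inequality, the two integrals also have second moment at most $C\sqrt t\,\|\widetilde\psi\|^2_{L^2(I)}$. Moreover, $k^2\EE B_\sigma^2\leq Ck^2t/\varrho_0^2\leq Ct/\ell^2$. Altogether,
\begin{equation*}
k^2\,\EE(\Theta_\sigma+c\sigma)^2\leq C\sqrt t/\ell.
\end{equation*}

Take $f^{in}=\one_I\cos k\theta$. Then $f(t)=\operatorname{Re}(\phi\,\e^{ik\theta})$, where $\phi(r')=\EE_{r'}\one_I(R_t)\e^{ik\Theta_t}$. The inequality $\cos x\geq1-x^2/2$ yields
\begin{equation*}
|\phi(r')|\geq\operatorname{Re}\big(\e^{ikct}\phi(r')\big)\geq1-C\sqrt t/\ell-2\,\PP_{r'}(\zeta\leq t),\qquad r'\in I.
\end{equation*}
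By \eqref{eq:displ}, the last probability is at most $1\wedge Ct/\operatorname{dist}(r',\partial I)^2$. At $r'=r$ this proves the lower bound in \eqref{eq:local}. The mean of the same probability over $I$ is at most $C\sqrt t/\ell$. By H\"older's inequality,
\begin{equation*}
\frac{\|f(t)\|_{L^p}}{\|f^{in}\|_{L^p}}\geq\frac{\int_I|\phi|\varrho\dd r'}{\int_I\varrho\dd r'}\geq1-C\sqrt{\frac t{T(r)}}.
\end{equation*}
Taking the supremum over $r$ concludes the proof.
\end{proof}

\begin{remark}[Other geometries]\label{rem:geom}
The choices $\varrho=\sin r$ on $(0,\pi)$ and $\varrho=1$ on $\R$ give Theorem \ref{th:main} for zonal flows on the sphere and for shear flows on $\R\times\T$. Shear flows on $\T^2$ lift to the latter setting. For the unit disc with no-flux condition and $\Omega\in L^1_{loc}(0,1]$, extend $\Omega$ and $f$ evenly across $r=1$, and take $\varrho=\min\{r,2-r\}$ on $(0,2)$. In these last two cases, \eqref{eq:interior} applies to the lifted solution and the duality argument is unchanged. For the lower bounds, replace $I$ in the test function by its projection, which $I$ covers at most twice.
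\end{remark}

\section{Power-law flows}\label{sec:power}

We now return to the plane, and constants may depend on $q,p,\alpha$.

\subsection{The local time-scale}
Suppose that $\Omega$ is $C^1$ on $I=(r-\ell,r+\ell)$. Then
\begin{equation}\label{eq:smooth}
\ell^3\inf_I|\Omega'|\lesssim\omega(r,\ell)\lesssim\ell^3\sup_I|\Omega'|.
\end{equation}
The upper bound is Taylor's formula. For the lower bound, let $\Phi(\rho)=(\ell^2-(\rho-r)^2)^2$. The function $\Phi''$ is orthogonal to affine functions on $I$, and $\int_I\psi\Phi''=\int_I\Omega'\Phi$. We conclude by the Cauchy--Schwarz inequality, since $\int_I\Phi\simeq\ell^5$ and $\|\Phi''\|_{L^2(I)}\simeq\ell^{5/2}$.

The last sentence of Theorem \ref{th:origin} follows from \eqref{eq:smooth}. For $\Omega=r^q$ with $q\neq0$, we get
\begin{equation}\label{eq:Tpower}
\frac1{T(r)}\simeq\frac{\nu k^2}{r^2}+\nu^{1/3}k^{2/3}r^{2(q-1)/3},
\end{equation}
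and for $q=0$ only the first term is present. If $q<1$, then $T_*=\infty$, and \eqref{eq:global} proves the last assertion of Theorem \ref{th:power}. If $q\geq1$, then $1/T_*\simeq(\nu k^2)^{q/(q+2)}$.

\subsection{The exact rate}
Let $\Omega=r^q$ with $q\geq1$, and let $k=1$, so that $\Pi g=g-\av g$. Measuring length in units of $\nu^{\frac1{q+2}}$ and time in units of $\nu^{-\frac q{q+2}}$, we reduce to $\nu=1$ and $w=(1+r)^\alpha$. Let $L^p(w)$ be the complex space with norm $\|wg\|_{L^p}$.

The velocity is locally Lipschitz, so $S(t)\Pi$ has a continuous kernel $\mathcal K_t(\xx,\xx')$ for $t>0$. Set
\begin{equation*}
\eta(t)=\limsup_{|\xx|\to\infty}\int_{\R^2}|\mathcal K_t(\xx,\xx')|\dd\xx'.
\end{equation*}

\begin{lemma}\label{lem:ess}
The operators $S(t)$ are bounded on $L^p(w)$, locally uniformly in $t$. The distance of $S(t)\Pi$ from the compact operators on $L^p(w)$ is at most $\eta(t)$. Moreover, $\eta(t)=0$ if $q>1$, and $\eta(t)\leq2\sum_{n\geq1}\e^{-n^2t^3/12}$ if $q=1$.
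\end{lemma}

\begin{proof}
We have $w(\xx)/w(\xx')\leq(1+||\xx|-|\xx'||)^{|\alpha|}$, and $R_t-R_0$ has Gaussian tails, uniformly in $R_0$. As the adjoint is conjugate to $S(t)$ by a reflection, Schur's test gives boundedness.

The part of the kernel $\mathcal K_t(\xx,\xx')w(\xx)/w(\xx')$ supported in $\{|\xx|,|\xx'|\leq L\}$ defines a compact operator on $L^p$. Consider the integral in $\xx'$ of the modulus of the remainder, as $L\to\infty$. For $|\xx|\leq L/2$ it is uniformly $o(1)$, by the Gaussian tails. For $|\xx|>L/2$ it is at most $\eta(t)+o(1)$, by the same tails and because $w(\xx)/w(\xx')\to1$ when $|\xx|\to\infty$ with $|\xx|-|\xx'|$ bounded. The integrals in $\xx$ obey the same bound, and Schur's test proves the second claim.

If $q>1$, then $T(r)\to0$ as $r\to\infty$ by \eqref{eq:Tpower}, and $\eta(t)=0$ by \eqref{eq:local}. Let $q=1$. The integral defining $\eta(t)$ is the $L^1$ distance between the law of $(R_t,\theta+\Theta_t\bmod2\pi)$ and its average over rotations. As $r=|\xx|\to\infty$, the following two replacements change that law by $o(1)$ in total variation. First, since $r^2U_t\to2t$ in probability, we can replace $B_t$ by a centred Gaussian of variance $2t/r^2$, independent of $R$. Second, since the drift in \eqref{eq:sde} is $1/R$, Girsanov's theorem lets us replace $R$ by $r+\sqrt2\,\widetilde W$ on $[0,t]$.

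After this, $A_t=rt+\sqrt2\int_0^t\widetilde W_s\dd s$, which given $\widetilde W_t$ is Gaussian with variance $t^3/6$. So, given $R_t$, the $n$-th Fourier coefficient of the law of the angle has modulus at most $\e^{-n^2t^3/12}$. Summing over $n\neq0$ gives the bound on $\eta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:power}]
Let $p<\infty$. The semigroup $S(t)$ is strongly continuous on $\Pi L^p(w)$, and by Lemma \ref{lem:ess} its essential growth bound is $-\infty$. We use the standard consequence of this \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}. For each $\lambda$, the generator has only finitely many spectral values $-\mu_j$ with $\operatorname{Re}\mu_j\leq\lambda$. They are eigenvalues of finite algebraic multiplicity, and
\begin{equation}\label{eq:expansion}
S(t)=\sum_j\e^{-\mu_jt}Q_j(t)+O(\e^{-(\lambda+\delta)t})
\end{equation}
in operator norm, for some $\delta>0$. Here $Q_j$ is a polynomial with finite-rank coefficients, and it equals the spectral projection when $\mu_j$ is algebraically simple.

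We first compute the $\mu_j$ in the unweighted space $L^2$. The spectral subspaces are invariant under rotations, so they split into modes $\phi(r)\e^{in\theta}$ with $n\neq0$. By the Feynman--Kac formula, the generator on the $n$-th mode is $-H_{n,in}$, where $H_{n,z}$ is the operator on $L^2(r\dd r)$ associated with the form
\begin{equation*}
\int_0^\infty\big(|\phi'|^2+n^2r^{-2}|\phi|^2+zr^q|\phi|^2\big)r\dd r,\qquad z\in\mathbb C\setminus(-\infty,0].
\end{equation*}
For $z$ near any $z_0$, these forms become closed and sectorial after multiplication by $\e^{-i\arg z_0/2}$. Their domain does not depend on $z$ and is compactly embedded in $L^2(r\dd r)$. Hence $z^{-2/(q+2)}H_{n,z}$ is a holomorphic family with compact resolvent, and its eigenvalues are locally branches of analytic functions with at most algebraic singularities \cite[Chapter VII]{Kato}. A dilation in $r$ shows that the operators of this family at $z$ and at $sz$ are unitarily equivalent for every $s>0$. The eigenvalues are thus constant along rays. By analyticity and connectedness they do not depend on $z$, and neither do their algebraic multiplicities.

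The self-adjoint operator $H_{n,1}$ has simple eigenvalues $E_{n,0}<E_{n,1}<\dots$, with $E_{n,0}\geq E_{1,0}=E_q$. So the eigenvalues of $H_{n,in}$ are algebraically simple and equal to
\begin{equation}\label{eq:eigen}
|n|^{\frac2{q+2}}\exp\Big(\frac{i\pi\operatorname{sign}n}{q+2}\Big)E_{n,j},\qquad j\geq0.
\end{equation}
The smallest real part is $\Lambda_q$. It is attained only at $\mu=E_q\e^{i\pi/(q+2)}$ and at $\bar\mu$, with eigenfunctions $\phi\,\e^{i\theta}$ and $\bar\phi\,\e^{-i\theta}$. Therefore, on $\Pi L^2$,
\begin{equation}\label{eq:two}
S(t)=\e^{-\mu t}P_++\e^{-\bar\mu t}P_-+O(\e^{-(\Lambda_q+\delta)t}),
\end{equation}
where $P_\pm$ are the corresponding rank-one projections.

Now apply both \eqref{eq:two} and the expansion \eqref{eq:expansion} in $L^p(w)$, with $\lambda=\Lambda_q$, to a function $g\in\Pi C_c$. Test the results against another element of $C_c$. A nonzero sum of terms $t^l\e^{-\mu_jt}$ with $\operatorname{Re}\mu_j\leq\Lambda_q$ cannot be $o(\e^{-\Lambda_qt})$, so the two finite sums agree on $g$. By density, \eqref{eq:two} holds on $\Pi L^p(w)$, possibly with a smaller $\delta$, and $\phi\,\e^{i\theta}\in L^p(w)$. This proves \eqref{eq:exact} for $p<\infty$. The case $p=\infty$ follows by duality from $L^1(1/w)$. We also have $\phi\in L^\infty(w)$, because $\phi\in L^1(w)$ and the Feynman--Kac formula gives $\e^{-\Lambda_q}|\phi|\leq\e^{\Delta}|\phi|$.

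The real solution $\operatorname{Re}(\e^{-\mu t}\phi\,\e^{i\theta})$ is $\e^{-\Lambda_qt}$ times a rotation of its initial datum. It gives equality in all the norms under consideration. Finally, we undo the scaling. For $\nu\leq1$ and $\eps=\nu^{1/(q+2)}$,
\begin{equation*}
1+r^{q-1}\simeq1+\eps^{q-1}(1+r/\eps)^{q-1}.
\end{equation*}
The estimate in $X$ is therefore a linear combination of the cases $\alpha=0$ and $\alpha=q-1$ of \eqref{eq:exact}, with $p=2$.
\end{proof}

\begin{remark}[High angular frequencies]\label{rem:k}
We have $E_{n,0}\geq\min_r(n^2r^{-2}+r^q)\geq|n|^{2q/(q+2)}$. By \eqref{eq:eigen} and \eqref{eq:Tpower}, the decay rate of $\|S(t)\|_{L^2_k\to L^2_k}$ as $t\to\infty$ is $\gtrsim k^{2/(q+2)}/T_*$. Letting $k\to\infty$, we see that no lower bound of the form $C^{-1}\e^{-Ct/T_*}$ can hold in \eqref{eq:global} for all times.
\end{remark}

\subsection{Flows that are flattest at the origin}

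\begin{proof}[Proof of Theorem \ref{th:origin}]
After passing to a rotating frame and reflecting, we may assume that $\Omega_0=0$ and $\kappa>0$. Measure length in units of $\eps=(\nu/\kappa)^{1/(q+2)}$ and time in units of $\eps^2/\nu$. The diffusivity becomes $1$, and the profile becomes $\Omega_\eps(r)=\Omega(\eps r)/(\kappa\eps^q)$, which tends to $r^q$ uniformly on bounded sets. Let $S_\eps$ and $S_0$ be the semigroups for $\Omega_\eps$ and $r^q$. We claim that $S_\eps(1)\Pi\to S_0(1)\Pi$ in operator norm on $L^\infty$.

Fix $\delta>0$. The quantity \eqref{eq:omega} for $\Omega_\eps$ is $\omega(\eps r,\eps\ell)/(\kappa\eps^{q+2})$. By \eqref{eq:flat} and \eqref{eq:Tpower}, there is $L$ such that $\ell(r)\leq\delta$ for both profiles, for all $r\geq L$ and all small $\eps$. By \eqref{eq:local}, both operators then map the unit ball of $L^\infty$ to functions that are $O(\delta)$ on $\{r\geq L\}$.

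For $r\leq L$, we use the same process $R$ for both profiles, and we let $R^*=\max_{[0,1]}R$. Given $R$, the two angles at time $1$ are Gaussian with the same variance $U_1\geq2/(R^*)^2$. Their means differ by at most $\sup_{\rho\leq R^*}|\Omega_\eps(\rho)-\rho^q|$. As $R^*$ is tight uniformly in $r\leq L$, the total variation distance between the two laws tends to zero uniformly. This proves the claim.

By duality and interpolation, the convergence holds on every $L^p$. The limit is compact by Lemma \ref{lem:ess}, and its spectral radius is $\e^{-\Lambda_q}$ by Theorem \ref{th:power}. The spectral radius is continuous at compact operators, so that of $S_\eps(1)\Pi$ tends to $\e^{-\Lambda_q}$. Since $\nu/\eps^2=\kappa^{\frac2{q+2}}\nu^{\frac q{q+2}}$, the theorem follows.
\end{proof}

\appendix

\section{A determinant bound and a shift estimate}\label{app}

The first lemma shows that the angular noise can only improve the bound on the characteristic function of a crossing.

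\begin{lemma}\label{lem:det}
Let $P,Q$ be self-adjoint trace class operators on a complex Hilbert space, with $P\geq0$. Then
\begin{equation*}
|\det(1+P+iQ)|^2\geq1+\|Q\|_{\HS}^2.
\end{equation*}
\end{lemma}

\begin{proof}
For $s\geq0$, the operator $Z_s=1+sP+iQ$ has real part at least $1$. It is therefore invertible, and $Z_s^{-1}$ has nonnegative real part. Hence
\begin{equation*}
\frac{{\rm d}}{{\rm d}s}\ln|\det Z_s|=\operatorname{Re}\operatorname{tr}\big(P^{1/2}Z_s^{-1}P^{1/2}\big)\geq0.
\end{equation*}
If $\lambda_j$ are the eigenvalues of $Q$, then $|\det Z_0|^2=\prod_j(1+\lambda_j^2)\geq1+\sum_j\lambda_j^2$.
\end{proof}

The second lemma turns such a bound into an estimate in total variation.

\begin{lemma}\label{lem:shift}
Let $C_0\geq1$, and let $Y$ be a random vector in $\R^2$ such that
\begin{equation*}
|\EE\,\e^{i\xi\cdot Y}|^2\leq(1+|\xi|^2)^{-1}\quad\forall\xi\in\R^2,\qquad\EE|Y-\EE Y|^2\leq C_0.
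\end{equation*}
For $n\geq3$, the sum of $n$ independent copies of $Y$ has a density $p_n$, and
\begin{equation*}
\|p_n(\cdot-v)-p_n\|_{L^1}\leq Cn^{-1/3},\qquad\forall\,|v|\leq C_0,
\end{equation*}
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
The characteristic function of the sum is square integrable, so the density exists. By Plancherel's theorem,
\begin{equation*}
\|p_n(\cdot-v)-p_n\|_{L^2}^2\leq\frac{|v|^2}{4\pi^2}\int_{\R^2}\frac{|\xi|^2\dd\xi}{(1+|\xi|^2)^n}=\frac{|v|^2}{4\pi(n-1)(n-2)}.
\end{equation*}
Consider the disc of centre $n\EE Y$ and radius $L+C_0$, with $L\geq1$. We use the Cauchy--Schwarz inequality inside it and Chebyshev's inequality outside, and obtain
\begin{equation*}
\|p_n(\cdot-v)-p_n\|_{L^1}\leq\frac{CL}n+\frac{2C_0n}{L^2}.
\end{equation*}
The choice $L=n^{2/3}$ gives the result.
\end{proof}

\end{document}
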